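# Sum-of-exponential stationary densities of reflected Brownian motion in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dieker and Moriarty asked when reflected Brownian motion in a polyhedral cone has a stationary density that is a finite sum of exponentials, and answered the question in dimension two. We treat simplicial cones of any dimension whose reflection matrix is a P-matrix. The density is such a sum for almost every drift in the cone spanned by the pushing directions if and only if an explicit reflection procedure tiles space. The tiling gives the density. We list all solutions in dimension three and construct new ones in every higher dimension. We also show that for $d\ge3$, unlike in the plane, a single drift cannot be used as a test.

## 1. Introduction

### Setting

Let $n_1,\dots,n_d$ be a basis of unit vectors of $\mathbb R^d$, with dual basis $e_1,\dots,e_d$. Put
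$$S=\{x:\langle n_i,x\rangle\ge0\text{ for all }i\},\qquad F_i=S\cap n_i^\perp,$$
and let $s_i$ be the reflection in $n_i^\perp$. We study semimartingale reflected Brownian motion (SRBM) in $S$ with identity covariance, drift $-\mu$, and pushing direction $v_i$ on $F_i$, where $\langle n_i,v_i\rangle=1$. Every nondegenerate SRBM in an orthant is linearly equivalent to one of these.

Write $\Gamma_{ij}=\langle n_i,n_j\rangle$ and $R_{ij}=\langle n_i,v_j\rangle$. **Throughout, $R$ is a P-matrix**: all its principal minors are positive. The process then exists [15]. For $d=2$ this assumption is necessary for a stationary distribution to exist. In any dimension, a stationary distribution requires $\mu$ to lie in
$$C=\Big\{\sum_i\nu_iv_i:\ \text{all }\nu_i>0\Big\}.$$

The projection of $S$ on $\operatorname{span}(n_i,n_j)$ is a wedge of some angle $\xi_{ij}$. Let $\delta_{ij}\in(0,\pi)$ be the angle between the projections of $F_i$ and $v_i$. Then
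$$\Gamma_{ij}=-\cos\xi_{ij},\qquad R_{ji}=\frac{\sin(\xi_{ij}-\delta_{ij})}{\sin\delta_{ij}},\qquad 0<\delta_{ij}+\delta_{ji}-\xi_{ij}<\pi .$$
Set
$$\alpha_{ij}=\frac{\delta_{ij}+\delta_{ji}-\pi}{\xi_{ij}},\qquad \kappa_{ij}=R_{ij}+R_{ji}-2\Gamma_{ij}.$$
The numbers $\kappa_{ij}$ and $-\alpha_{ij}$ have the same sign. A *sum of exponentials* is a finite sum $\sum a_ce^{-\langle c,x\rangle}$ with real $a_c$ and $c$.

### Previous results

For $d=2$ the picture is complete. Building on Foschini [7], Dieker and Moriarty [6] proved that the density is a sum of exponentials for some drift if and only if $\alpha_{12}\in-\mathbb N_0$. It is then such a sum for all but finitely many directions in $C$. Franceschi and Raschel [9] computed the Laplace transform for general wedges. Bousquet-Mélou, Elvey Price, Franceschi, Hardouin and Raschel [2] determined when it is rational, algebraic, D-finite or D-algebraic. See [8] for a 2026 survey.

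For $d\ge3$, the results I know of are the following.

- Harrison and Williams [10]: the density is a single exponential exactly in the *skew-symmetric* case, where all $\kappa_{ij}=0$.
- Biane, Bougerol and O'Connell [1], combined with time reversal as in [6, §2]: the density is a sum of exponentials when $S$ is a Weyl chamber and $R=\mathrm{Id}$.
- Dai, Miyazawa and Wu [5]: a skew-symmetric block that feeds suitably into another SRBM gives a product of two stationary laws.

To my knowledge, no criterion for sums of exponentials was known for any $d\ge3$.

### The unfolding

For $J\subset[d]=\{1,\dots,d\}$, let $T_J$ be the simplicial cone generated by $v_j$ ($j\in J$) and $e_k$ ($k\notin J$). Thus $T_\emptyset=S$ and $T_{[d]}=\overline C$. For $k\notin J$, the cones $T_J$ and $T_{J\cup k}$ share a facet. Let $s_k^J$ be the orthogonal reflection in that facet.

Consider pairs $(J,B)$, where $B$ is orthogonal and fixes $v_j$ for all $j\in J$. The pair represents the cone $BT_J$. Its *$k$-neighbour* is

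- $(J\setminus k,\ Bs_k^{J\setminus k})$ if $k\in J$;
- $(J\cup k,\ Bs_k^J)$ if $k\notin J$ and $Bs_k^Jv_k=v_k$;
- $(J,\ Bs_k^J)$ otherwise.

Start from $([d],\mathrm{Id})$ and take neighbours repeatedly. Call the data $(S,v_1,\dots,v_d)$ **foldable** if the cones of distinct pairs so obtained have disjoint interiors.

This is a finite test that does not involve $\mu$. By volume, after a bounded number of steps the procedure either closes up or produces an overlap. For foldable data, let $\mathcal P$ be the set of $A$ such that $(\emptyset,A)$ occurs.

### New results

Put $L_i(A)=\langle\mu,v_i-Av_i\rangle$. Let $\mathbb F$ be the countable field of real numbers algebraic over the coordinates of the $n_i$ and $v_i$. Call $\mu$ *generic* if its coordinates are algebraically independent over $\mathbb F$. Almost every $\mu$ is generic.

**Theorem 1.** *In every dimension the following are equivalent.*

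*(a) For almost every $\mu\in C$ there is a stationary density that is a sum of exponentials.*

*(b) The data are foldable.*

*In that case, for every $\mu\in C$ a stationary distribution exists and has a rational Laplace transform. For $\mu$ outside finitely many hyperplanes, its density is proportional to*
$$\sum_{A\in\mathcal P}a_A\,e^{-\langle\mu,x-Ax\rangle},\qquad\text{where}\quad \frac{a_{As_i}}{a_A}=-\frac{L_i(As_i)}{L_i(A)}\quad(A,As_i\in\mathcal P).\tag{1}$$
*These ratios determine the $a_A$ up to a common factor.*

*If the matrix of absolute values $|R-\mathrm{Id}|$ has spectral radius less than $1$, as in the Harrison–Reiman class, then (a) and (b) are also equivalent to:*

*(c) For one generic $\mu$ there is a stationary density that is a sum of exponentials.*

For $d=2$, foldability says that cones of angles $\delta_{12}+\delta_{21}-\xi_{12}$, $\delta_{12}$ and $\delta_{21}$, together with $2\ell+1$ copies of $S$, fill the plane. This is the condition $\alpha_{12}=-\ell$ of [6].

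**Theorem 2 (Weyl chambers).** *Let $S$ be a chamber of a finite reflection group $W$. Suppose that $\delta_{ij}\in\xi_{ij}\mathbb Z$ and $\delta_{ij}+\delta_{ji}\le\pi$ for all $i\ne j$. Then the data are foldable. With $\Omega_i=\{y\in Wv_i:\langle y,e_i\rangle\ge\langle v_i,e_i\rangle\}$, the density (1) is proportional to*
$$\sum_{w\in W}\det(w)\prod_{i=1}^d\prod_{y\in\Omega_i}\langle\mu,v_i-wy\rangle\;e^{-\langle\mu,x-wx\rangle}.\tag{2}$$

The known case $R=\mathrm{Id}$ is the one with $\Omega_i=\{e_i\}$.

**Theorem 3 (dimension three).** *For $d=3$, the data are foldable if and only if, after renumbering, they belong to one of these families.*

1. *The skew-symmetric data.*
2. *$R_{12}=R_{13}=0$, $\kappa_{12}=\kappa_{13}=0$ and $\alpha_{23}\in-\mathbb N_0$.*
3. *The data of Theorem 2.*
4. *For an integer $m\ge3$ and any $\xi\in(\frac\pi2-\frac\pi m,\frac\pi2)$,*
$$\xi_{12}=\delta_{21}=\tfrac\pi m,\quad\delta_{12}=\pi-\tfrac\pi m,\qquad \xi_{13}=\delta_{31}=\xi,\quad\delta_{13}=\pi-2\xi,\qquad\xi_{23}=\delta_{23}=\delta_{32}=\tfrac\pi2 .$$

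Families 1 and 2 come from [10] and [5, 6]. In family 4 the density has $4m-5$ terms, although the $s_i$ generally generate an infinite group.

**Theorem 4 (a single drift).** *If the stationary density is a sum of exponentials for some drift, then all $\alpha_{ij}\in-\mathbb N_0$. However, for every $d\ge3$ there are non-foldable Harrison–Reiman data whose density is a sum of exponentials on a two-dimensional cone of drifts.*

So the word "generic" cannot be removed from (c). I do not classify the exceptional drifts of non-foldable data.

The pairing of exponentials along a face goes back to [7, 6]. The consistency problem for the ratios in (1) is analogous to that of the coordinate Bethe ansatz.

### Standard tools

P-matrices are closed under transposition, principal submatrices and Schur complements. If $M$ is a P-matrix, then $Mx>0$ for some $x>0$. Also, for every $b$ there is $x\ge0$ with $w=b+Mx\ge0$ and $\langle x,w\rangle=0$. See [3] for these facts, and [11] for reflection groups.

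For $k\notin J$, let $n_k^J$ be the vector orthogonal to $v_j$ ($j\in J$) and to $e_l$ ($l\notin J\cup k$), with $\langle n_k^J,e_k\rangle=1$. It is the normal of the mirror of $s_k^J$. The matrix $(\langle n_k^J,v_l\rangle)_{k,l\notin J}$ is a Schur complement of $R$. In particular $\langle n_k^J,v_k\rangle>0$, so neighbouring cones lie on opposite sides of their common facet.

Projecting $T_J$ and the remaining $v_k$ on $\{v_j:j\in J\}^\perp$ gives, after positive rescaling, data of the same kind. We call them the *data reduced at $J$*.

## 2. Analytic lemmas

We use coordinates $z_i=\langle n_i,x\rangle$ for points and $\theta_i=\langle\theta,e_i\rangle$ for exponents. Integrals are taken in the coordinates $z$. Put $\gamma(\theta)=|\theta|^2-2\langle\mu,\theta\rangle$.

A probability measure $\sigma_0$ is stationary if and only if there are finite measures $\sigma_i$ on $F_i$ with
$$\int_S(\tfrac12\Delta f-\partial_\mu f)\,d\sigma_0+\sum_i\int_{F_i}\partial_{v_i}f\,d\sigma_i=0\qquad(f\in C_b^2(S)).\tag{BAR}$$
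There is at most one stationary distribution. For these facts see [4], [12] and [5, Lemma 1]. Moreover, $\sigma_i(F_j)=0$ for $j\neq i$ [14].

Let $\mathcal E$ be the space of finite sums of polynomials times $e^{-\langle c,x\rangle}$ with all $c_i>0$. An integrable sum of exponentials lies in $\mathcal E$, because finite differences isolate each of its terms.

**Lemma 1.** *A nonzero $p\in\mathcal E$ is proportional to a stationary density if and only if*
$$\Delta p+2\partial_\mu p=0\ \text{ on }S,\qquad \partial_{2n_i-v_i}p+2\langle\mu,n_i\rangle p=0\ \text{ on }F_i,\tag{3}$$
$$\kappa_{ij}\,p=0\ \text{ on }F_i\cap F_j.\tag{4}$$

*Proof.* Apply Green's formula, and then integrate by parts in $F_i$ along the tangent vector $v_i-n_i$. This gives
$$\begin{aligned}\int_Sp(\Delta f-2\partial_\mu f)+\sum_i\int_{F_i}p\,\partial_{v_i}f={}&\int_Sf(\Delta p+2\partial_\mu p)\\&+\sum_i\int_{F_i}f\big(\partial_{2n_i-v_i}p+2\langle\mu,n_i\rangle p\big)-\sum_{i<j}\kappa_{ij}\int_{F_i\cap F_j}fp .\end{aligned}\tag{5}$$

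Suppose $p$ is stationary. As in [6], take $f=e^{\langle\theta,x\rangle}$ in (BAR), divide by $\theta_i$ and let $\theta_i\to-\infty$. This shows that $\sigma_i$ has density $p/2$. So (5) vanishes for all $f$, which gives (3) and (4).

Conversely, assume (3) and (4). By (5), it suffices to show that $p$ has constant sign. For M-matrices this also follows from [13]; we use the device behind Kato's inequality. Let $\chi(t)=\sqrt{t^2+\eta^2}-\eta$. Apply (5) with $f=1$ and with $\chi(p)$ in place of $p$:
$$\int_S\chi''(p)|\nabla p|^2=2\sum_i\langle\mu,n_i\rangle\int_{F_i}\big(p\chi'(p)-\chi(p)\big).$$
The integrands on the right are bounded by $\min(|p|,\eta)$. Hence $(\Delta+2\partial_\mu)\chi(p)=\chi''(p)|\nabla p|^2$ tends to $0$ in $L^1$ as $\eta\to0$. So $|p|$ is a weak solution in the interior of $S$, and is therefore analytic there. It follows that $|p|=p$ or $|p|=-p$ throughout $S$. ∎

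Write a sum of exponentials as $p=\sum_{q\in K}a_qe^{\langle q-\mu,x\rangle}$, with $a_q\ne0$ on $K$ and $a_q=0$ elsewhere. Since $2n_i-v_i=-s_iv_i$, condition (3) says exactly that $|q|=|\mu|$ on $K$ and
$$a_q\langle\mu-s_iq,v_i\rangle+a_{s_iq}\langle\mu-q,v_i\rangle=0\qquad\text{for all }q,i.\tag{6}$$

In the next two lemmas write $\xi=\xi_{ij}$, $\delta=\delta_{ij}$ and $\epsilon=\delta_{ji}$. In the plane $\operatorname{span}(n_i,n_j)$, place $F_i$ at angle $0$ and $F_j$ at angle $\xi$. Then $v_i$ and $v_j$ project to the angles $\delta$ and $\xi-\epsilon$.

**Lemma 2.** *If the stationary density lies in $\mathcal E$, then $\alpha_{ij}\in-\mathbb N_0$.*

*Proof.* If $\kappa_{ij}=0$, then $\alpha_{ij}=0$. Otherwise $p$ vanishes on $F_i\cap F_j$. Let $N\ge1$ be its least order of vanishing in the two transverse variables. Let $h$ be the leading transverse Taylor term at a relative interior point of $F_i\cap F_j$ where this order is attained.

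By (3), $h$ is harmonic and satisfies the two oblique conditions without lower-order terms. In polar coordinates it is therefore a multiple of both $r^N\sin(N\omega+\delta)$ and $r^N\sin(N(\xi-\omega)+\epsilon)$. So $N\xi+\delta+\epsilon\in\pi\mathbb Z$. Since $h\ge0$ on the wedge, $N\xi+\delta\le\pi$. Hence $N\xi+\delta+\epsilon=\pi$. ∎

Let $\mathbb O$ be the group of orthogonal matrices with entries in $\mathbb F$.

**Lemma 3.** *Let $\mu$ be generic, let $K\subset\{A^T\mu:A\in\mathbb O\}$, and assume (6). If $\alpha_{ij}=-\ell$ for an integer $\ell\ge1$, then $p=0$ on $F_i\cap F_j$.*

*Proof.* Decompose vectors as $x=x'+x''$, with $x'$ in the plane and $x''$ orthogonal to it. Fix $A^T\mu\in K$ and consider the $q\in K$ with $q''=(A^T\mu)''$. We must show that their coefficients sum to zero.

Their planar parts have a common length $\rho>0$ and angles $\omega_q$. For $l=i,j$ put
$$g_l=(v_l-Av_l'')/|v_l'|,\qquad\lambda_l=\langle\mu,g_l\rangle,$$
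and define
$$M_i(\omega)=\lambda_i-\rho\cos(\omega+\delta),\qquad M_j(\omega)=\lambda_j-\rho\cos(\omega-\xi-\epsilon).$$
By (6), for all $N\ge1$ the functional $f\mapsto\sum a_qf(\omega_q)$ annihilates
$$M_i(\omega)\cos((N-1)\omega)\quad\text{and}\quad M_j(\omega)\cos((N-1)(\omega-\xi)).$$
The top-degree terms of these functions are multiples of $\cos(N\omega+\delta)$ and $\cos(N\omega-N\xi-\epsilon)$. They are independent for $N<\ell$ and dependent for $N=\ell$. Hence there are polynomials $h_i,h_j$ of degree $\ell-1$ such that
$$M_i(\omega)h_i(\cos\omega)-M_j(\omega)h_j(\cos(\omega-\xi))$$
is constant. It suffices to show that this constant is nonzero.

Suppose it is zero. The two products then have the same $2\ell$ zeros in $\mathbb C/2\pi\mathbb Z$, listed with multiplicity. The first product matches these zeros in pairs $\{\omega,-\omega\}$, except for the two zeros of $M_i$. The second matches them in pairs $\{\omega,2\xi-\omega\}$, except for the two zeros of $M_j$.

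Start at a zero $\omega$ of $M_i$ and follow the two matchings alternately. If the path ends at the other zero of $M_i$, then $2t\xi-\omega\equiv-2\delta-\omega$ for some $1\le t\le\ell$. This is impossible, since $0<\delta+t\xi<\pi$. So the path ends at a zero $\omega-2t\xi$ of $M_j$, with $0\le t<\ell$. Eliminating $\omega$ gives
$$\lambda_i^2+\lambda_j^2-2\lambda_i\lambda_j\cos\beta=\rho^2\sin^2\beta,\qquad\beta=\delta+\epsilon+(2t+1)\xi .\tag{7}$$
Here $\rho$ is the length of the projection of $\mu$ on $\Pi=A\operatorname{span}(n_i,n_j)$. By genericity, (7) holds for all $\mu$.

If $\sin\beta=0$, then $g_i=\pm g_j$. Thus $x=v_i/|v_i'|\mp v_j/|v_j'|$ satisfies $x=Ax''$, which forces $x'=0$. But $v_i'$ and $v_j'$ are independent.

If $\sin\beta\ne0$, the left side of (7) is positive definite in $(\lambda_i,\lambda_j)$, so $g_i,g_j\in\Pi$. The decompositions $v_l=|v_l'|g_l+Av_l''$ are then orthogonal. Hence $g_i,g_j$ are unit vectors at angle $\phi=\delta+\epsilon-\xi$. Taking $\mu=g_i$ in (7) gives $\cos\beta=\cos\phi$. This contradicts $|\beta-\pi|\le(\ell-1)\xi$ and $0<\phi=\pi-(\ell+1)\xi$. ∎

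Now let $p$ be a stationary density that is a sum of exponentials. Define
$$c_i(q)=\langle\mu-q,e_i\rangle,\qquad\tau_i=\min_{q\in K}c_i(q)>0,\qquad K_I=\{q\in K:c_i(q)=\tau_i\text{ for all }i\in I\}.$$
If $K_I\ne\emptyset$, call $\theta$ *$I$-admissible* when $\theta_i=\tau_i$ for $i\in I$, and $\theta_j<c_j(q)$ for all $j\notin I$ and $q\in K_I$.

**Lemma 4.** *(i) If $\theta$ is $I$-admissible, then $\gamma(\theta)=-\sum_{j\notin I}w_j\langle\theta,v_j\rangle$ for some $w_j\ge0$.*

*(ii) Let $k\notin J_0$. There is $J\supset J_0$, independent of $\mu$ and not containing $k$, such that $n=n_k^J$ satisfies*
$$\tau_k\ge2\langle\mu,n\rangle/|n|^2\qquad\text{or}\qquad\tau_k\langle n,e_j\rangle\ge\tau_j\ \text{ for some }j\in J_0 .$$

*Proof.* (i) Let $\varphi$ and $\varphi_j$ be the integrals of $e^{\langle\theta,x\rangle}p$ over $S$ and $F_j$. They are rational functions, and $\varphi_j$ does not depend on $\theta_j$. By (5), $\gamma\varphi+\sum_j\langle\theta,v_j\rangle\varphi_j=0$.

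Take residues at $\theta_i=\tau_i$ for all $i\in I$. This gives $\gamma\psi+\sum_{j\notin I}\langle\theta,v_j\rangle\psi_j=0$, where $\psi,\psi_j$ are the corresponding transforms of
$$\sum_{q\in K_I}a_qe^{-\sum_{j\notin I}c_j(q)z_j}=\lim_{z_i\to\infty\ (i\in I)}e^{\sum_{i\in I}\tau_iz_i}\,p .$$
This function is nonnegative and nonzero. At an admissible $\theta$ the transforms converge, so $\psi>0$ and $\psi_j\ge0$.

(ii) Put $n=n_k^{J_0}-\sum_{l\notin J_0\cup k}x_ln_l^{J_0}$. By the complementarity property of P-matrices, we can choose $x\ge0$ so that $\langle n,v_l\rangle\le0$ for these $l$, with equality when $x_l>0$. Then $n=n_k^J$ for $J=J_0\cup\{l:x_l>0\}$. If the second alternative fails, $\tau_kn$ is $\{k\}$-admissible. Part (i) gives $\gamma(\tau_kn)\ge0$, which is the first alternative. ∎

**Lemma 5.** *There is a nonempty open set $O\subset C$ with the following property. If $\mu\in O$ and the stationary density is a sum of exponentials, then $A^T\mu\in K$ for some $A\in\mathbb O$. Under the spectral radius condition of Theorem 1, one may take $O=C$.*

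*Proof.* We use induction on $d$. For $d=1$ we have $K=\{-\mu\}$.

Put $u^k=n_k^{[d]\setminus k}$; these directions also appear in [5]. Suppose that for some $k$,
$$\tau_k\langle u^k,e_j\rangle<\tau_j\qquad\text{for all }j\ne k.\tag{8}$$
By Lemma 4(i), $\gamma(\tau_ku^k)=0$. So $\tilde\mu=\mu-\tau_ku^k$ is the reflection of $\mu$ in $(u^k)^\perp$.

The function $\sum_{q\in K_{\{k\}}}a_qe^{\langle q-\tilde\mu,x\rangle}$ is constant along $e_k$, and its other exponents are positive by (8). View it on $e_k^\perp$, with normals $n_j$ ($j\ne k$) and with the projections of $v_j$ and $\tilde\mu$. It satisfies (3) and (4) there, because $|\tilde\mu|=|\mu|$ and $\langle\tilde\mu,v_j\rangle=\langle\mu,v_j\rangle$. By Lemma 1 it is proportional to a stationary density, whose reflection matrix is a principal submatrix of $R$.

If the induction hypothesis applies to this density, then $K$ contains $A^T\tilde\mu$ for some $A\in\mathbb O$ fixing $e_k$, and we are done. It remains to check (8) and the applicability of the induction hypothesis.

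*Under the spectral radius condition.* This condition passes to principal submatrices. Choose $h>0$ with $\sum_{j\ne l}|R_{jl}|h_j<h_l$ for all $l$. The equations $\langle u^k,v_l\rangle=0$ for $l\ne k$ show that $|\langle u^k,e_j\rangle|/h_j$ is maximal only at $j=k$. So (8) holds for a $k$ minimising $\tau_k/h_k$.

*In general.* Let $O=\{\sum\nu_jv_j\in C:\nu_j>M\nu_{j+1}\text{ for }j<d\}$, with $M$ large. Apply Lemma 4(ii) with $J_0=[k-1]$ for $k=1,\dots,d$ in turn. This gives $\tau_k\ge b\nu_k$, where $b>0$ is independent of $\mu$ and of large $M$.

The positive zero $t_0$ of $t\mapsto\gamma(tu^d)$ is a fixed multiple of $\nu_d$. So for large $M$ we have $2t_0\langle u^d,e_j\rangle<\tau_j$ for all $j<d$. If $\tau_d>t_0$, then $tu^d$ with $t$ slightly above $t_0$ contradicts Lemma 4(i) with $I=\emptyset$. Hence $\tau_d\le t_0$, and (8) holds with $k=d$.

The new drift has coefficients $\nu_j+O(\nu_d)$. For large $M$ it therefore lies in the open set given by the induction hypothesis. ∎

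## 3. From a density to a folding

A *pattern* is a finite nonempty set $\mathcal Q\subset\mathbb O$ with nonzero rational functions $a_A\in\mathbb F(\mu)$, $A\in\mathcal Q$, such that
$$a_AL_i(As_i)+a_{As_i}L_i(A)=0\qquad\text{for all }A,i.\tag{9}$$
Here $a_A=0$ for $A\notin\mathcal Q$. The *cone* of the pattern is
$$U=\{\mu:\langle\mu,e_k-Ae_k\rangle>0\text{ for all }A\in\mathcal Q\text{ and all }k\}.$$

**Lemma 6.** *Suppose the facets of a finite nonempty family of full-dimensional simplicial cones are matched in pairs, so that matched cones share that facet and lie on opposite sides of it. Then almost all points are covered the same number of times. If that number is $1$, the family is a complete fan, and the cones containing a given face are connected through facets containing it.*

*Proof.* The covering number does not change along a path in general position, by the matching. Suppose it is $1$. Given a point $y$, take one cone containing $y$, and all cones reached from it through facets containing $y$. They share the face whose relative interior contains $y$. By the same counting argument they cover a neighbourhood of $y$. So no other cone contains $y$. ∎

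**Proposition 7.** *Suppose all $\alpha_{ij}\in-\mathbb N_0$ and there is a pattern $\mathcal Q$ with $U\ne\emptyset$. Then the data are foldable and $\mathcal P=\mathcal Q$.*

*Proof.* By Lemmas 1 and 3, $\sum a_Ae^{-\langle\mu,x-Ax\rangle}$ is proportional to the stationary density for every generic $\mu\in U$. In particular $U\subset C$.

**Step 1: $U=C$.** Let $\mu^*$ be a relative interior point of a facet of $\overline U$, and let $u$ be the inward unit normal. Put
$$I(A)=\{k:\langle\mu^*,e_k-Ae_k\rangle=0\}.$$
Some $I(A)$ is nonempty. For $k\in I(A)$, the vector $e_k-Ae_k$ is a positive multiple of $u$. Since $A$ is orthogonal, it equals $2u_ku$, where $u_k=\langle u,e_k\rangle>0$.

Take generic $\mu\in U$ near $\mu^*$, and a nonempty set $I$ contained in some $I(A)$. Then $\tau_k=2u_k\langle u,\mu\rangle$ for $k\in I$, and $K_I$ corresponds to the $A$ with $I(A)\supset I$. Put
$$\vartheta^I=\sum_{k\in I}2u_kn_k^{[d]\setminus I}\ne0.$$
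Suppose $\langle u,\mu\rangle\vartheta^I$ is $I$-admissible for all such $\mu$. Then Lemma 4(i) gives $\langle u,\mu\rangle|\vartheta^I|^2=2\langle\vartheta^I,\mu\rangle$ identically in $\mu$, and so $\vartheta^I=2u$.

This applies when $I$ is maximal among the sets $I(A)$, because the exponents $c_j$ with $j\notin I$ then stay away from $0$ on $K_I$. Thus $\langle u,v_j\rangle=0$ for $j\notin I$. Since $U\subset C$, some $k$ has $\langle u,v_k\rangle>0$. This $k$ lies in every maximal $I$.

Fix a maximal $I$, and suppose $I'=I\setminus k$ is nonempty. Any $I(A)$ containing $I'$ lies in a maximal set, which contains $k$ and so equals $I$. Moreover,
$$\vartheta^{I'}=2u-t\,n_k^{[d]\setminus I}\quad\text{with }t>0,$$
so its $k$th coordinate is less than $2u_k$. Hence admissibility holds for $I'$ as well, and $\vartheta^{I'}=2u$. This is a contradiction.

So $I=\{k\}$, and $u$ is an inward normal of a facet of $\overline C$. As this holds for every facet of $\overline U$, we get $U=C$.

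**Step 2: strictness.** Apply Lemma 4(ii) with $J_0=\emptyset$, and let $\mu\to v_k$ through generic points of $C$. This gives
$$\langle v_k,e_k-Ae_k\rangle>0\qquad(A\in\mathcal Q,\ k\in[d]).\tag{10}$$
In particular $Av_k\ne v_k$. From (9) we also have
$$As_i\in\mathcal Q\quad\text{or}\quad As_iv_i=v_i\qquad(A\in\mathcal Q,\ i\in[d]).\tag{11}$$

**Step 3: reduction.** For any finite set $\mathcal Q$ satisfying (10) and (11), define
$$\partial_i\mathcal Q=\{B:Bv_i=v_i,\ Bs_i\in\mathcal Q\}.$$
We claim that $\partial_i\mathcal Q$ satisfies (10) and (11) for the data reduced at $\{i\}$, and that $\partial_j\partial_i\mathcal Q=\partial_i\partial_j\mathcal Q$.

Property (10) is inherited because $Be_k=Bs_ie_k$ for $k\ne i$. Now fix $B\in\partial_i\mathcal Q$ and $j\ne i$. Let $Bg$ be the first term outside $\mathcal Q$ in the sequence
$$Bs_i,\ Bs_is_j,\ Bs_is_js_i,\ \dots$$
Such a term exists because $\mathcal Q$ is finite and $B\notin\mathcal Q$. The map $g$ fixes $F_i\cap F_j$ pointwise.

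If the last letter of $g$ is $s_i$, then $g$ is a reflection, and it fixes $v_i$ by (11). So $g=s_j^{\{i\}}$ and $Bs_j^{\{i\}}\in\partial_i\mathcal Q$.

If the last letter is $s_j$, then $g$ is a rotation and $Bg\in\partial_j\mathcal Q$. Hence
$$\langle gv_j,v_i\rangle=\langle Bgv_j,Bv_i\rangle=\langle v_j,v_i\rangle.$$
So $gv_j$ and $v_j$ have the same length and the same projection on the mirror of $s_j^{\{i\}}$. They differ, because $Bv_j\ne v_j$ by (10). Thus $gv_j=s_j^{\{i\}}v_j$. It follows that $B_0=Bs_j^{\{i\}}$ fixes $v_j$, so $B_0\in\partial_j\partial_i\mathcal Q$. The reflection $s_j^{\{i\}}g$ fixes $v_j$ and therefore equals $s_i^{\{j\}}$. Hence $B_0s_i^{\{j\}}=Bg$, and $B_0\in\partial_i\partial_j\mathcal Q$.

This proves (11) for $\partial_i\mathcal Q$. By (10), every element of $\partial_j\partial_i\mathcal Q$ arises from the second case. The claim follows by symmetry.

**Step 4: the tiling.** By Step 3, applying the $\partial_j$, $j\in J$, in any order gives a well-defined set $\mathcal Q_J$. The pairs $(J,B)$ with $B\in\mathcal Q_J$ are closed under taking $k$-neighbours, and on them this operation is an involution. So Lemma 6 applies.

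Let $\mu\in C$, and suppose $\mu=Bx$ with $B\in\mathcal Q_J$ and
$$x=\sum_{j\in J}x_jv_j+\sum_{k\notin J}x_ke_k\in T_J.$$
On the $e_k$ with $k\notin J$, the map $B$ agrees with an element of $\mathcal Q$. By Step 1,
$$-\tfrac12|x-\mu|^2=\langle\mu,x-Bx\rangle=\sum_{k\notin J}x_k\langle\mu,e_k-Be_k\rangle\ge0 .$$
So $x=\mu$ and $x_k=0$ for all $k\notin J$. This forces $J=[d]$ and $B=\mathrm{Id}$.

The covering number is positive, so it equals $1$. Our family is therefore a complete fan containing $([d],\mathrm{Id})$, and it is the unfolding. ∎

**Proof that (a) or (c) implies (b).** Choose a generic $\mu\in O$ whose density is a sum of exponentials. By Lemma 5, the finite set $\mathcal Q=\{A\in\mathbb O:A^T\mu\in K\}$ is nonempty.

By (6), the linear system (9) has a real solution that vanishes nowhere on $\mathcal Q$. Hence it has such a solution over its coefficient field $\mathbb F(\mu)$. This is a pattern with $\mu\in U$. Lemma 2 and Proposition 7 give (b). ∎

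## 4. From a folding to a density

Assume the data are foldable. The cones of $(J,B)$ and $(J\cup k,B)$ overlap, so these pairs cannot both occur. Taking the $k$-neighbour is therefore an involution. By Lemma 6 the cones form a complete fan $\Sigma$, which we view as a triangulated sphere. Its maximal faces are called *chambers*.

In the chamber $(J,B)$, the vertex $v_j$ ($j\in J$) is *special* of colour $j$, and the vertex $Be_k$ ($k\notin J$) is *regular* of colour $k$. By Lemma 6 these notions do not depend on the chamber. A face is regular if all its vertices are.

The maps $B^{-1}:BT_J\to T_J$ glue to a continuous map $\Phi$ on $\mathbb R^d$. It preserves norms and is $1$-Lipschitz.

**Lemma 8.** *We have $\langle\Phi y,\Phi y'\rangle\ge\langle y,y'\rangle$, with equality if and only if $y$ and $y'$ lie in a common chamber. Consequently $\Sigma$ is flag: pairwise adjacent vertices span a face.*

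*Proof.* The inequality, and equality within a chamber, are clear. If equality holds, $\Phi$ is affine on $[y,y']$. Suppose this segment lies in no chamber. Then one of its interior points $y_0$ lies in the relative interior of a face $G$ whose span does not contain the segment.

Let $J$ be the set of special colours of $G$, and $I$ the set of colours missing from $G$. By the P-matrix property, some positive combination $\theta$ of the $n_k^J$, $k\in I$, satisfies $\langle\theta,v_k\rangle>0$ for all $k\in I$. It also satisfies $\langle\theta,e_k\rangle>0$ for $k\in I$. Then $\langle\theta,\Phi(\cdot)\rangle$ vanishes at $y_0$ and is positive on the segment on both sides of $y_0$. So $\Phi$ is not affine there, a contradiction.

For flagness, suppose $y_1,\dots,y_r$ span a face and $y'$ is adjacent to each of them. Apply the equality case to $y=\sum y_l$ and $y'$. ∎

For $A\in\mathcal P$, Lemma 8 gives $\langle v_j,e_k-Ae_k\rangle\ge0$. The inequality is strict for $j=k$, since distinct vertices of the same colour are not adjacent. Hence
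$$Av_k\ne v_k,\qquad\langle\mu,e_k-Ae_k\rangle>0\quad\text{for all }\mu\in C.\tag{12}$$

### The regular subcomplex

Every regular face $G$ lies in a regular chamber: remove the special colours one at a time. By flagness, the special vertices in the link of $G$, if there are any, span a simplex. The regular part of the link is a deformation retract of the complement of that simplex. So the regular part is either the whole spherical link or contractible.

Thus the regular part of the link is connected when $G$ has codimension at least $2$, and simply connected when $G$ has codimension at least $3$. This includes the empty face. By induction on the codimension, the regular chambers containing $G$ are connected through facets.

### Ridges

An *$(i,j)$-ridge* is a face missing exactly the colours $i$ and $j$. Its link is an even cycle, whose length we call its *degree*. Let $J$ be its set of special colours, and use the angles of the data reduced at $J$.

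We classify ridges by the special vertices in the link. If both $v_i$ and $v_j$ occur, they are adjacent there, by flagness. Summing the angles around the ridge gives the following relations.

| Type | Special vertices in link | Degree | Relation |
|---|---|---|---|
| $ij$ | $v_i,v_j$ | $2\ell+4$ | $\delta_{ij}+\delta_{ji}+\ell\xi_{ij}=\pi$ |
| $i$ | $v_i$ | $2t+2$ | $\delta_{ij}+t\xi_{ij}=\pi$ |
| $\emptyset$ | none | $2m$ | $m\xi_{ij}=\pi$ |

Type $ij$ occurs for every $J$ disjoint from $\{i,j\}$, since some chamber has the label $J\cup\{i,j\}$. Write $\ell_{ij}$ for the integer $\ell\ge0$ when $J=\emptyset$, and $\ell_{ij|k}$ when $J=\{k\}$. In particular $\alpha_{ij}=-\ell_{ij}$.

If $\ell_{jk|i}\ge1$, then two chambers labelled $\{i\}$ are $j$-neighbours. Removing $v_i$ from their common facet gives a regular $(i,j)$-ridge of type $i$. The table then shows that, for some integer $t$,
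$$\ell_{jk|i}\ge1\ \Longrightarrow\ \delta_{ij}=\pi-t\xi_{ij},\quad\delta_{ji}=(t-\ell_{ij})\xi_{ij}\ge\xi_{ij},\quad R_{ij}\le0.\tag{13}$$

**Lemma 9.** *Fix three distinct indices. There are numbers $X_k$ and $Y_k$ with the same signs as $\ell_{ij}$ and $\ell_{ij|k}$ respectively, such that for every ordering $i,j,k$ of the three indices,*
$$X_k=Y_k+R_{ik}Y_i+R_{jk}Y_j.\tag{14}$$
*Consequently, if $\ell_{ij|k}=0$ then $\ell_{ij}=0$. If in addition $\ell_{jk|i}\ge1$, then $R_{ik}=0$.*

*Proof.* Call the indices $1,2,3$, and let $\hat R$ be the corresponding principal submatrix. Put $X_k=\kappa_{ij}/(1-R_{ij}R_{ji})$, and define $Y$ by $X=\hat R^TY$. This is (14).

On $\operatorname{span}(n_1,n_2,n_3)$ we have
$$|\theta|^2=\sum_i\theta_i\langle\theta,v_i\rangle-\sum_{i<j}\kappa_{ij}\theta_i\theta_j .$$
Restrict to $v_3^\perp$ by substituting $\theta_3=-R_{13}\theta_1-R_{23}\theta_2$. The result has a unique expression $a\theta_1\langle\theta,v_1\rangle+b\theta_2\langle\theta,v_2\rangle-\kappa'\theta_1\theta_2$. Comparing coefficients gives
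$$\kappa'=(R_{12}R_{23}-R_{13})X_1+(R_{21}R_{13}-R_{23})X_2+(1-R_{12}R_{21})X_3=Y_3\det\hat R .$$
Up to a positive factor, $\kappa'$ is the number $\kappa_{12}$ of the data reduced at $\{3\}$. So $Y_3$ has the sign of $\ell_{12|3}$, and likewise for the other indices.

If $Y_k=0$, the two remaining terms of (14) are nonpositive by (13). Since $X_k\ge0$, all terms vanish. ∎

**Lemma 10.** *If some regular $(i,j)$-ridge has type $\emptyset$, then $\delta_{ij},\delta_{ji}\in\xi_{ij}\mathbb Z$.*

*Proof.* By the table, it suffices to find a regular $(i,j)$-ridge of type $i$ or $j$. Suppose there is none. We show that every regular $(i,j)$-ridge then has type $ij$, which is a contradiction.

Let $G$ be a regular ridge of type $ij$, and let $u$ be its vertex of some colour $k$. Work in the link of $G\setminus u$, a triangulated $2$-sphere. Let $u'\ne u$ be the other vertex that forms a triangle with $v_i,v_j$. We claim that every neighbour of $u$ is adjacent to $u'$.

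The claim suffices. By flagness, it shows that the $k$-neighbour of any chamber containing $G$ contains $u'$. So if that neighbour is regular, its $(i,j)$-ridge has type $ij$. Since regular chambers are connected through facets, type $ij$ propagates to all of them.

To prove the claim, let $y$ be the regular vertex next to $v_i$ on the cycle around $u$. Let $u''\ne u$ be the other vertex that forms a triangle with $v_i,y$. Then $u''$ is adjacent to $v_j$. This follows from flagness if $u''=v_k$, and from the absence of type $i$ otherwise. So $u''=u'$. Thus $y$ is adjacent to $u'$, and $v_i$ has degree $4$. The same holds with $j$ in place of $i$. This proves the claim if $\ell_{ij}=0$.

Suppose $\ell_{ij}\ge1$. The absence of types $i$ and $j$ gives $\ell_{jk|i}=\ell_{ik|j}=0$. Lemma 9 then gives
$$\ell_{ij|k}\ge1,\qquad\ell_{ik}=\ell_{jk}=0,\qquad R_{ki}=R_{kj}=0.$$
In particular $\delta_{ki}=\pi-\xi_{ik}$ and $\delta_{kj}=\pi-\xi_{jk}$.

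If $u'=v_k$, the table shows that every regular neighbour of $u'$ has degree $4$.

If $u'$ is regular, the ridge represented by $v_i$ has type $j$ with $t=1$. Since $\ell_{jk|i}=0$, this gives $\langle n_j^{\{i\}},v_k\rangle=0$, that is, $R_{jk}=R_{ji}R_{ik}$. Similarly $R_{ik}=R_{ij}R_{jk}$, so both vanish. All angles for the pairs $(i,k)$ and $(j,k)$ are therefore right angles. Again every regular neighbour of $u'$ has degree $4$.

In both cases, if a regular vertex on the cycle around $u$ is adjacent to $u'$, then so is the next vertex. This proves the claim. ∎

### End of the proof of Theorem 1

We show that the ratios in (1) have a nonzero solution on the regular chambers containing any regular face $G$. By (12) the ratios are nonzero rational functions. By connectedness a solution is unique up to a factor. We use induction on the codimension of $G$.

In codimension at most $2$, the only obstruction comes from an $(i,j)$-ridge of type $\emptyset$. The product of the ratios around such a ridge is
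$$\prod_{g\in\langle s_i,s_j\rangle}\left(\frac{L_j(Ag)}{L_i(Ag)}\right)^{\det g}.$$
By Lemma 10, each of $v_i$ and $v_j$ is fixed by some reflection of this dihedral group. So the factors cancel in pairs, and the product is $1$.

In higher codimension, choose a solution around $G\cup y$ for each regular vertex $y$ of the link. For adjacent vertices these solutions differ by a factor. The factors form a multiplicative cocycle on the regular part of the link, which is simply connected. After rescaling, the solutions therefore agree.

Taking $G$ empty gives coefficients $a_A$ on $\mathcal P$. If $A\in\mathcal P$ and $As_i\notin\mathcal P$, then $L_i(As_i)=0$. So (9) holds. By (12) and Lemmas 1 and 3, the sum (1) is proportional to the stationary density for generic $\mu\in C$. By continuity of (3) and (4), this remains true whenever all $L_i(A)$, $A\in\mathcal P$, are nonzero and the vectors $A^T\mu$ are distinct. This proves (a), (c) and the formula.

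Finally, approach an arbitrary $\mu\in C$ by generic drifts. For each $k$, the sum (1) is annihilated by
$$\prod_{A\in\mathcal P}\big(\partial_{z_k}+\langle\mu,e_k-Ae_k\rangle\big).$$
It is therefore determined by a fixed finite set of derivatives at $0$. Normalise this vector of derivatives to length one, and pass to a convergent subsequence. The limit is a nonzero function satisfying (3) and (4), and it lies in $\mathcal E$ by (12). By Lemma 1 it is proportional to a stationary density, and its Laplace transform is rational. ∎

## 5. Proof of Theorem 2

The hypotheses give $\alpha_{ij}\in-\mathbb N_0$, $R_{ij}\le0$ and $\kappa_{ij}\ge0$ for $i\ne j$. With absolute values taken coordinatewise,
$$x^TRx\ge|x|^TR|x|\ge|x|^T\Gamma|x|.$$
So $R$ is automatically a P-matrix. We check that the nonzero coefficients $a_w$ of (2) form a pattern with $U\neq\emptyset$. Proposition 7 then finishes the proof.

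**The relations (9).** Clearly $s_j\Omega_i=\Omega_i$ for $j\ne i$. We show that $s_i$ preserves $\Omega_i\setminus\{v_i\}$. Then $a_w$ is $L_i(w)$ times a function that changes sign under $w\mapsto ws_i$, which gives (9).

On the orbit $Wv_i$, call $y\to s_jy$ a *descent* if $\langle y,n_j\rangle>0$. Every point is reached by descents from the dominant point, and every maximal descending path ends at the antidominant point.

Let $h(y)$ be the number of times a maximal descending path from $y$ uses the step $v_i\to s_iv_i$. This number does not depend on the path. Indeed, two descents $s_j,s_l$ at $y$ extend to the two sides of a polygon, which is a free orbit of $\langle s_j,s_l\rangle$. That polygon cannot contain the given step: if $i\in\{j,l\}$, the hypothesis on the angles says that a reflection of $\langle s_j,s_l\rangle$ fixes $v_i$. Induction along descents gives independence.

If $h(y)\ge1$, then $y-v_i$ is a nonnegative combination of the $n_j$, so $y\in\Omega_i$. If $h(y)=0$, a descending path from the dominant point to $y$ uses the step, so $\langle y,e_i\rangle\le\langle v_i,e_i\rangle-2$. Thus $\Omega_i=\{h\ge1\}$. Every other step preserves $h$, which proves the assertion.

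**Positive exponents.** By the definition of $\Omega_i$,
$$a_w\not\equiv0\iff\langle v_i,we_i\rangle<\langle v_i,e_i\rangle\ \text{ for all }i.\tag{15}$$
Such a $w$ fixes no $e_i$. Hence $U$ contains the interior of $S$.

**Some coefficient is nonzero.** The matrix $w=s_d^{[d-1]}\cdots s_2^{\{1\}}s_1$ satisfies the inequalities in (15), since
$$\langle v_k,we_k\rangle=\langle v_k,s_k^{[k-1]}e_k\rangle<\langle v_k,e_k\rangle .$$
It remains to number the faces so that $w\in W$.

By the classification of finite Coxeter graphs, some node $i$ is isolated, or lies in a two-node component, or is a leaf attached by an edge with $\xi_{ij}=\pi/3$. Number this node first. Then $n_l^{\{i\}}=n_l-R_{li}n_i$ equals $n_l$, unless $l$ is the neighbour $j$ of $i$. The vector $n_j^{\{i\}}$ is a multiple of a root, by the hypothesis on $\delta_{ij}$. In the third case, $R_{ji}\in\{0,-1\}$ and $R_{ij}R_{ji}=0$, so $|n_j^{\{i\}}|=\langle n_j^{\{i\}},v_j\rangle=1$.

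In each case, the reduced data have the same angles as the original data on $[d]\setminus i$, and their reflections lie in $W$. Induction completes the numbering. ∎

## 6. Proof of Theorem 3

### Necessity

For $d=3$, ridges are vertices of $\Sigma$. Put $h_k=\ell_{ij|k}$, so that $v_k$ has degree $2h_k+4$.

If all $h_k=0$, Lemma 9 gives family 1. If only $h_1$ is positive, it gives family 2. If $h_i,h_j\ge1$, then (13), applied to both orders of $i,j$, shows that $\pi$, $\delta_{ij}$ and $\delta_{ji}$ are multiples of $\xi_{ij}$. So if all $h_k$ are positive, we obtain family 3.

The remaining case is $h_1,h_2\ge1$ and $h_3=0$. Then $\xi_{12}=\pi/m$ for some $m\ge2$. Lemma 9 gives
$$\ell_{12}=0,\qquad\delta_{31}=\xi_{13},\qquad\delta_{32}=\xi_{23}.$$
No regular vertex has type $3$. If regular vertices of type $\emptyset$ occur in both colours $1$ and $2$, we are again in family 3.

Otherwise, after exchanging $1$ and $2$ if necessary, **every vertex of colour $2$ is adjacent to $v_1$**. By the table, the regular ones have degree $2\ell_{13}+4$.

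Call the colour-$3$ neighbours of $v_1$ *outer*. By flagness an outer vertex has only two neighbours of colour $2$, so it has degree $4$. Hence
$$\delta_{12}=\pi-\pi/m,\qquad\delta_{21}=\pi/m,\qquad R_{12}=0.$$
Now (14) gives $X_2=Y_2>0$. So $\ell_{13}\ge1$, and every vertex of colour $2$ has degree at least $6$.

Let $H$ be the graph induced on the vertices of colours $1$ and $3$ other than $v_1$. The remaining vertices span a star centred at $v_1$. The graph $H$ is a deformation retract of the complement of this star in the sphere, so $H$ is a tree. Its leaves are the outer vertices. Remove them to get a tree $H'$.

The colour-$3$ vertices of $H'$ have type $2$ or $\emptyset$, so each has $m$ neighbours in $H'$. There is at least one such vertex, since $h_2\ge1$. Thus $H'$ has at least $m$ leaves, all of colour $1$.

*Every leaf $z$ of $H'$ has degree $4$ in $\Sigma$.* Otherwise two consecutive colour-$3$ neighbours $w,w'$ of $z$ are outer. The colour-$2$ vertex between them would then have the link $z,w,v_1,w'$, and so degree $4$.

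*We have $\xi_{23}=\pi/2$.* Otherwise no leaf of $H'$ has type $\emptyset$, so every leaf is adjacent to $v_2$. The outer neighbour of each leaf then forms a triangle with $v_1,v_2$. Only two vertices do so, and one of them is $v_3$. Hence $m=2$ and some leaf has type $23$, which gives $\ell_{23}=0$. But $m=2$ gives $R_{21}=0$, and then $X_1=Y_1>0$ by (14). This is a contradiction.

It follows that $\delta_{23}=\delta_{32}=\pi/2$ and $\ell_{23}=0$. The same use of (14) shows that $m\ge3$. Since $R_{12}=R_{32}=0$, reduction at $\{2\}$ does not change the $(1,3)$ wedge. So $h_2=\ell_{13}$, and all vertices of colour $2$ have degree $2\ell_{13}+4$.

Let $w$ be the second vertex of a longest path in $H'$. At least $m-1\ge2$ of its neighbours are leaves, and two of these, $z$ and $z'$, are consecutive around $w$. The link of the colour-$2$ vertex between them consists of $w,z,z',v_1$ and the outer neighbours of $z$ and $z'$. Its degree is therefore at most $6$, so $\ell_{13}=1$.

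This is family 4. The range of $\xi$ expresses $\delta_{13}>0$ and $\det\Gamma>0$.

### Sufficiency

**Families 1 and 3.** In family 1, the function $e^{-2\sum\nu_iz_i}$ satisfies (3) and (4) for $\mu=\sum\nu_iv_i$, so Theorem 1 applies. Family 3 is covered by Theorem 2.

**Family 2.** Here $v_1=-s_1e_1$, and $s_1$ fixes $v_2$ and $v_3$. By [6] and Theorem 1, the $(2,3)$ wedge has a pattern $\mathcal P'$ with nonempty cone. Extend its matrices so that they fix $e_1$.

Take $s_1\mathcal P'$, with the planar coefficients evaluated at the projection of $s_1\mu$. This is a pattern, because for $A\in\mathcal P'$ and $j=2,3$,
$$L_j(s_1A)=\langle s_1\mu,v_j-Av_j\rangle,\qquad s_1As_1v_1=v_1.$$
Its exponents are the planar ones and $2\langle\mu,n_1\rangle$, and these can be made positive simultaneously. Proposition 7 applies.

**Family 4.** Put $\lambda=1/(2\cos\xi)$. The stated angles correspond to
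$$v_1=-\lambda s_1s_3e_3,\qquad v_2=e_2,\qquad v_3=e_3.$$
So $R$ is triangular, $\alpha_{12}=\alpha_{23}=0$ and $\alpha_{13}=-1$.

The dihedral group $D=s_1s_3\langle s_1,s_2\rangle s_3s_1$ has order $2m$ and fixes $v_1$. It is generated by $\sigma=s_1s_2s_1$, which fixes $e_3$, and $\varrho=s_1s_3s_1s_3s_1$, which fixes $e_2$. The projections of $e_2,e_3$ on $v_1^\perp$ span a chamber of $D$, with inward normals $s_1n_2$ and $s_1s_3n_1$.

For $B\in D$, define
$$b_B=\det(B)\frac{\langle\mu,e_2-Be_2\rangle}{\langle\mu,v_1+\lambda Be_3\rangle},$$
$$a_{Bs_1}=b_B\langle\mu,e_3-Be_3\rangle,\qquad a_{Bs_1s_3}=-b_B\langle\mu,e_3+v_1/\lambda\rangle .$$
The cosets $D$, $Ds_1$ and $Ds_1s_3$ are distinct, since they pull $v_1$ back to different vectors. We check (9).

- For $i=3$: the two brackets in the last display are $L_3(Bs_1)$ and $L_3(Bs_1s_3)$.
- For $i=2$: right multiplication by $s_2$ replaces $B$ by $B\sigma$. Each coefficient is $L_2=\langle\mu,e_2-Be_2\rangle$ times a factor that changes sign under this replacement.
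- For $i=1$ and $A=Bs_1$: we have $L_1(As_1)=0$ and $a_{As_1}=0$.
- For $i=1$ and $A=Bs_1s_3$: right multiplication by $s_1$ replaces $B$ by $B\varrho$, and $L_1(As_1)=\langle\mu,v_1+\lambda Be_3\rangle$. So $a_AL_1(As_1)$ changes sign.

The nonzero coefficients are $a_{Bs_1}$ for $B\notin\{\mathrm{Id},\sigma,\varrho\}$ and $a_{Bs_1s_3}$ for $B\notin\{\mathrm{Id},\varrho\}$. There are $4m-5$ of them.

Take $\mu=v_1+\eta(e_2+e_3)$ with small $\eta>0$. The exponents $\langle\mu,e_k-Be_k\rangle$, $k=2,3$, that occur are positive, because $\mu$ projects inside the chamber of $D$. At $\eta=0$, the remaining exponents equal $2$ or $\langle v_1,e_3+v_1/\lambda\rangle$. The latter is positive by Cauchy–Schwarz, since $|v_1|=\lambda|e_3|$ and $v_1\ne-\lambda e_3$. So $U\ne\emptyset$, and Proposition 7 applies. ∎

## 7. Proof of Theorem 4

The first assertion is Lemma 2. For the second, let $S=\{0\le x_1\le\dots\le x_d\}$. With $\varepsilon_i$ the standard basis, its normals are $n_1=\varepsilon_1$ and $n_i=(\varepsilon_i-\varepsilon_{i-1})/\sqrt2$. Take
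$$v_1=(1,\dots,1),\qquad v_i=n_i\ \ (i\ge2),\qquad\mu=(a,\,a+b,\,\dots,\,a+(d-1)b),\quad a,b>0.$$
The off-diagonal entries of $R$ are nonpositive, and $|R-\mathrm{Id}|$ has spectral radius $\cos(\pi/d)<1$. We have $\alpha_{12}=-1$, and all other $\alpha_{ij}$ vanish.

*The data are not foldable.* Otherwise Lemma 9 would give $\ell_{12|3}\ge1$. Then (13) would give $\pi/2=\delta_{32}\in\pi-\frac\pi3\mathbb Z$, which is false.

*The density.* Let $W$ be the group of signed permutations. For $q=w^{-1}\mu$ put
$$a_q=\det(w)\,\langle\mu-q,v_1\rangle\prod_{i<j}(b-q_j+q_i)(b-q_j-q_i).$$
The coefficient $a_{-\mu}$ is nonzero. We verify the hypotheses of Lemma 1.

The product runs over the positive roots $\varepsilon_j\pm\varepsilon_i$, and is invariant under $s_1$. For $i\ge2$, one of its factors is $b-q_i+q_{i-1}=\sqrt2\langle\mu-q,v_i\rangle$. The reflection $s_i$ permutes the other factors and fixes $v_1$. This gives (6).

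Condition (4) concerns only the pair $(1,2)$. The product of the factors with $j\ge3$ is invariant under $\langle s_1,s_2\rangle$. What remains is $\det(w)$ times a polynomial of degree $3$ in $(q_1,q_2)$. A nonzero alternating polynomial for this group has degree at least $4$. So the coefficients sum to zero on each orbit, which gives (4).

Suppose $a_q\ne0$. For $i\ge2$ we have $\langle q,w^{-1}(\varepsilon_i-\varepsilon_{i-1})\rangle=b$, so the root $w^{-1}(\varepsilon_i-\varepsilon_{i-1})$ must be negative. Hence $s_i$ occurs in every reduced word for $w$. So does $s_1$, because $\langle\mu-q,v_1\rangle\ne0$. Thus $w$ fixes no $e_k$. Since $\mu$ is interior to $S$, all exponents $\langle\mu,e_k-we_k\rangle$ are positive.

By Lemma 1, $\sum_qa_qe^{\langle q-\mu,x\rangle}$ is proportional to the stationary density. ∎
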